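\documentclass[11pt, onecolumn]{article}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,array}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\tM}{\widetilde{\mathbf{M}}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\T}{\mathrm{T}}
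\newcommand{\F}{\mathrm{F}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{Restricted Isometry Property of Low-Dimensional Subspaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Liu, and Gu showed that a Gaussian matrix with $n>c_1(\varepsilon)\max\{d,\ln L\}$ rows
preserves, within a factor $1\pm\varepsilon$, the squared projection Frobenius norm distances
among $L$ subspaces of dimension at most $d$, except with probability $\e^{-c_2(\varepsilon)n}$.
We give a short, self-contained proof.
An identity for projectors and the Cauchy--Schwarz inequality reduce the theorem to a statement
about one fixed vector, which follows from the chi-square tail bound.
Principal angles, min--max principles, singular value estimates, and covering arguments are all avoided.
The same proof shows that $n$ of order $d/\varepsilon+\ln(dL)/\varepsilon^2$ is enough.
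\end{abstract}

\section{Introduction}

The subject of this paper is the Restricted Isometry Property (RIP) for subspaces,
established by Li, Liu, and Gu \cite{LLG}.
We show that it can be proved in the same way as the Johnson--Lindenstrauss (JL) Lemma \cite{JL,DG},
by a tail bound for one vector followed by a union bound.

\subsection{Motivation}

Data lying near a union of subspaces are often compressed by a random matrix before they are clustered.
The subspace RIP guarantees that the compressed subspaces are about as far apart as the original ones.
It does not follow at once from the JL Lemma, because the projector onto a compressed subspace
depends nonlinearly on the matrix, and because the error must be small relative to a distance
that may itself be tiny.
In \cite{LLG} this is handled by following the Gram--Schmidt process column by column.
Later work \cite{XLG,JLG} covers more general matrices, by way of near-isometry on whole subspaces
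or of the individual principal angles.
For Gaussian matrices, much less information turns out to be sufficient.

\subsection{Main Results}

We work in the setting of \cite{LLG}.

\begin{defi}[Projection Frobenius norm distance]
If $\mP_1,\mP_2$ are the orthogonal projectors onto subspaces $\X_1,\X_2$, whose dimensions may differ, then
$$
D(\X_1,\X_2):=\frac1{\sqrt2}\|\mP_1-\mP_2\|_\F .
$$
\end{defi}

\begin{defi}[Gaussian random projection]
A matrix with $n$ rows is called \emph{standard Gaussian} if its entries are independent $\mathcal N(0,1/n)$ variables.
Given such a matrix $\bm\Phi\in\R^{n\times N}$ with $n<N$,
the random projection of a subspace $\X\subset\R^N$ is its image $\bm\Phi\X\subset\R^n$.
\end{defi}

\begin{thm}\label{thm-rip}
Let $0<\varepsilon<1$, let $\X_1,\ldots,\X_L\subset\R^N$ be distinct subspaces of dimension at most $d$,
and let $\Y_i=\bm\Phi\X_i$ be their Gaussian random projections. If
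\begin{equation}\label{eq-n}
n\ge\max\left\{\frac{24d}{\varepsilon},\ \Big(\frac{48}{\varepsilon}\Big)^2\ln(20dL^2)\right\},
\end{equation}
then, with probability at least $1-\e^{-(\varepsilon/48)^2n}$, all pairs $i\ne j$ satisfy
\begin{equation}\label{eq-rip}
(1-\varepsilon)D^2(\X_i,\X_j)<D^2(\Y_i,\Y_j)<(1+\varepsilon)D^2(\X_i,\X_j).
\end{equation}
\end{thm}

Since $\ln(20dL^2)\le5\max\{d,\ln L\}$, this contains \cite[Theorem~1]{LLG}, with
$$
c_1(\varepsilon)=5(48/\varepsilon)^2,\qquad c_2(\varepsilon)=(\varepsilon/48)^2 .
$$
The case $\varepsilon\ge1$ follows from the case $\varepsilon=1/2$.
Distinctness is assumed only because \eqref{eq-rip} is strict: for equal subspaces both distances vanish.
The numerical constants have not been optimized.

\subsection{Our Contribution}

The contribution is the proof, whose only probabilistic estimate is the scalar Chernoff bound of Section~\ref{sec-tail}.
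Its main point is that the distance between two subspaces is controlled by $\mathcal O(d)$ vectors
that are \emph{fixed before $\bm\Phi$ is drawn}.
Nothing has to be estimated uniformly over a subspace.
This is also why the term $d/\varepsilon^2$ in \cite{XLG,JLG} improves to $d/\varepsilon+(\ln d)/\varepsilon^2$,
a bound that we have not found in the literature.
Table~\ref{tab} lists the ingredients of each approach.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{Comparison of routes to the subspace RIP}\label{tab}
\begin{tabular}{>{\raggedright\arraybackslash}p{2cm}*{3}{>{\raggedright\arraybackslash}p{3.7cm}}}
\toprule
 & original proof \cite{LLG} & via near-isometry (Section~\ref{sec-related}) & this paper\\
\midrule
geometry & principal bases, errors of Gram--Schmidt & principal angles, min--max principle & projector identity, Cauchy--Schwarz\\
probability & extreme singular values & extreme singular values (cited, or by covering) & chi-square tails for one fixed vector\\
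order of $n$ & $c_1(\varepsilon)\max\{d,\ln L\}$ & $(d+\ln L)/\varepsilon^2$ & $d/\varepsilon+\ln(dL)/\varepsilon^2$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}

Section~\ref{sec-rip} states the two lemmas that carry the argument and deduces Theorem~\ref{thm-rip}.
Section~\ref{sec-tail} recalls the chi-square tail bound, and
Sections~\ref{sec-det} and~\ref{sec-vec} prove the two lemmas.
Earlier proofs and the sources of our tools are discussed in Section~\ref{sec-related},
before the closing comments in Section~\ref{sec-conclusion}.

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\F$ for the Frobenius norm,
and $\ve_1$ for the first coordinate vector.
A matrix $\mA$ of full column rank has the left inverse $\mA^+:=(\mA^\T\mA)^{-1}\mA^\T$.
The symbols $\xi_k$ and $\xi_k'$ stand for random variables distributed as $\chi^2_k/n$.
No independence among them is ever used.

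\section{RIP of Gaussian Random Projection for Subspaces}\label{sec-rip}

\subsection{Preliminary}

In the decomposition $\mP_1-\mP_2=(\mI-\mP_2)\mP_1-\mP_2(\mI-\mP_1)$, the two terms have orthogonal column spaces.
Transposing the second one gives the familiar formula
\begin{equation}\label{eq-split}
2D^2(\X_1,\X_2)=\|(\mI-\mP_2)\mP_1\|_\F^2+\|(\mI-\mP_1)\mP_2\|_\F^2 .
\end{equation}
We will show that each summand is nearly preserved.

\subsection{Theoretical Results}

The first lemma is deterministic. It names the vectors that matter.

\begin{lem}\label{lem-det}
Let $\mA\in\R^{n\times m}$ have full column rank, let $\mG=\mA^\T\mA$, and let $K>0$.
For subspaces $\X_1,\X_2\subset\R^m$, let $\mP_i$ and $\mQ_i$ be the orthogonal projectors onto $\X_i$ and $\mA\X_i$, and put
$$
\mM=(\mI-\mP_2)\mP_1,\qquad \tM=(\mI-\mQ_2)\mQ_1 .
$$
Suppose that each of the $2m$ columns $\vx$ of $\mM$ and $\mM^\T$ satisfies
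\begin{equation}\label{eq-test}
\|\mG\vx\|\le K\|\vx\|\qquad\text{and}\qquad\|\mG^{-1}\vx\|\le K\|\vx\| .
\end{equation}
Then $K^{-1}\|\mM\|_\F\le\|\tM\|_\F\le K\|\mM\|_\F$.
\end{lem}

The second lemma checks \eqref{eq-test} for a single vector.

\begin{lem}\label{lem-vec}
Let $0<\delta<1/2$ and $2\le m\le\delta n$, let $\mA\in\R^{n\times m}$ be standard Gaussian, and let $\mG=\mA^\T\mA$.
Any fixed $\vx\in\R^m$ satisfies \eqref{eq-test} with $K^2=(1-2\delta)^{-3}$,
except with probability at most $5\e^{-\delta^2n/8}$.
\end{lem}

\subsection{Proof of Theorem \ref{thm-rip}}

Put $\delta=\varepsilon/12$ and $m=2d$, so that $m\le\delta n<N$ by \eqref{eq-n}.
The constant of Lemma~\ref{lem-vec} satisfies $K^{-2}\ge1-6\delta=1-\varepsilon/2$, and hence
\begin{equation}\label{eq-K}
1-\varepsilon<K^{-2}<K^2<1+\varepsilon .
\end{equation}

For each ordered pair $i\ne j$, fix an $m$-dimensional subspace containing $\X_i$ and $\X_j$,
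and identify it with $\R^m$ through an orthonormal basis $\mU\in\R^{N\times m}$.
This does not change the norms in \eqref{eq-split}.
In these coordinates $\bm\Phi$ acts as $\mA=\bm\Phi\mU$,
which is standard Gaussian and almost surely of full column rank.
Apply Lemma~\ref{lem-vec} to the $2m=4d$ nonrandom vectors that Lemma~\ref{lem-det} attaches to this pair.
By the union bound and \eqref{eq-n}, condition \eqref{eq-test} holds for all vectors of all pairs,
except with probability at most
$$
L^2\cdot4d\cdot5\e^{-\delta^2n/8}=20dL^2\,\e^{-2(\varepsilon/48)^2n}\le\e^{-(\varepsilon/48)^2n}.
$$
When it holds, Lemma~\ref{lem-det} for $(i,j)$ and $(j,i)$ shows that the projection multiplies each summand
of \eqref{eq-split} by a factor in $[K^{-2},K^2]$.
Together with \eqref{eq-K} and $D(\X_i,\X_j)>0$, this is \eqref{eq-rip}. \qed

\section{Concentration Inequality for Chi-Square Distribution}\label{sec-tail}

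The next bound is standard, and we include its proof for completeness.

\begin{lem}\label{lem-tail}
For $1\le k\le n$ and $0<\delta\le1$, each of the events $\{\xi_k>k/n+\delta\}$ and $\{\xi_k<k/n-\delta\}$
has probability at most $\e^{-\delta^2n/8}$.
\end{lem}

\begin{proof}
For $|t|\le1/4$,
$$
\ln\mathbb E\,\e^{t(\chi_k^2-k)}=k\Big(-t-\frac12\ln(1-2t)\Big)=k\sum_{j\ge2}\frac{(2t)^j}{2j}\le2nt^2 .
$$
Apply Markov's inequality with $t=\pm\delta/4$.
\end{proof}

\section{Proof of Lemma \ref{lem-det}}\label{sec-det}

We first express $\mM$ and $\tM$ through each other, and then take norms.

\medskip\noindent{\bf Step 1)}
The maps $\mA$ and $\mA^+$ are mutually inverse between $\X_i$ and $\mA\X_i$.
Thus $(\mI-\mQ_2)\mA\mP_2=\mathbf 0$ and $\mA\mP_1\mA^+\mQ_1=\mQ_1$, which gives
\begin{equation}\label{eq-forward}
\tM=(\mI-\mQ_2)\,\mA\mM\mA^+\,\mQ_1 .
\end{equation}
In the same way, $(\mI-\mP_2)\mA^+\mQ_2=\mathbf 0$ and $\mA^+\mQ_1\mA\mP_1=\mP_1$ give
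\begin{equation}\label{eq-backward}
\mM=(\mI-\mP_2)\,\mA^+\tM\mA\,\mP_1 .
\end{equation}

\noindent{\bf Step 2)}
Let $\mC$ be $\mM$ or $\mM^\T$.
Since $\mA^+(\mA^+)^\T=\mG^{-1}$, the Cauchy--Schwarz inequality and \eqref{eq-test}, applied column by column, yield
$$
\|\mA\mC\mA^+\|_\F^2=\tr\big(\mC^\T\mG\,\mC\mG^{-1}\big)
\le\|\mG\mC\|_\F\,\|\mG^{-1}\mC^\T\|_\F\le K^2\|\mM\|_\F^2 .
$$
Multiplying by an orthogonal projector does not increase the Frobenius norm,
so \eqref{eq-forward} gives the upper bound $\|\tM\|_\F\le K\|\mM\|_\F$.
For the lower bound, \eqref{eq-backward} and $\mP_1\mM^\T(\mI-\mP_2)=\mM^\T$ give
$$
\|\mM\|_\F^2=\tr(\mM^\T\mM)=\tr\big(\mA\mM^\T\mA^+\,\tM\big)\le K\|\mM\|_\F\,\|\tM\|_\F .
$$
Divide by $K\|\mM\|_\F$, the case $\mM=\mathbf 0$ being trivial. \qed

\section{Proof of Lemma \ref{lem-vec}}\label{sec-vec}

By scaling and rotation invariance we may take $\vx=\ve_1$.
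Write $\mA=[\va,\mB]$, where $\va$ is the first column.
We express both norms in \eqref{eq-test} through chi-square variables, and then apply Lemma~\ref{lem-tail}.

\medskip\noindent{\bf Step 1)}
Given $\va$, the vector $\mB^\T\va/\|\va\|$ has $m-1$ independent $\mathcal N(0,1/n)$ entries. Hence
$$
\|\mG\ve_1\|^2=\|\va\|^4+\|\mB^\T\va\|^2=\xi_n(\xi_n+\xi_{m-1}).
$$

\noindent{\bf Step 2)}
Put $\vb=\mB^+\va$ and $\vr=\va-\mB\vb$.
Then $\vr$ is the projection of $\va$ onto the orthogonal complement of the columns of $\mB$,
so conditioning on $\mB$ shows that $\|\vr\|^2=\xi_{n-m+1}$. Moreover,
$$
\mG\begin{bmatrix}1\\-\vb\end{bmatrix}=\mA^\T\vr=\|\vr\|^2\ve_1,
\qquad\text{that is,}\qquad
\mG^{-1}\ve_1=\frac1{\xi_{n-m+1}}\begin{bmatrix}1\\-\vb\end{bmatrix}.
$$
Reading off the first coordinate and using rotation invariance, we see that
\begin{equation}\label{eq-inverse}
\vu^\T(\mA^\T\mA)^{-1}\vu\ \text{ is distributed as }\ 1/\xi_{n-m+1}\ \text{ for every fixed unit vector }\vu .
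\end{equation}
Given $\mB$, the vector $\vb$ is centered Gaussian with covariance $(\mB^\T\mB)^{-1}/n$.
So $\|\vb\|^2$ is distributed as $\vh^\T(\mB^\T\mB)^{-1}\vh$,
where $\vh\sim\mathcal N(\mathbf 0,\mI_{m-1}/n)$ is independent of $\mB$.
Condition on $\vh$ and apply \eqref{eq-inverse} to the $n\times(m-1)$ matrix $\mB$ with $\vu=\vh/\|\vh\|$.
This shows that $\|\vb\|^2$ is distributed as $\xi'_{m-1}/\xi'_{n-m+2}$.

\medskip\noindent{\bf Step 3)}
By Lemma~\ref{lem-tail} and $2\le m\le\delta n$, each of the five inequalities
$$
\xi_n\le1+\delta,\qquad \xi_{m-1},\ \xi'_{m-1}\le2\delta,\qquad \xi_{n-m+1},\ \xi'_{n-m+2}\ge1-2\delta
$$
fails with probability at most $\e^{-\delta^2n/8}$.
Therefore, except with probability at most $5\e^{-\delta^2n/8}$,
$$
\|\mG\ve_1\|^2\le(1+\delta)(1+3\delta)\le K^2,\qquad
\|\mG^{-1}\ve_1\|^2\le\frac{1+2\delta/(1-2\delta)}{(1-2\delta)^2}=K^2 .
$$
This proves the lemma, and the proof of Theorem~\ref{thm-rip} is now complete. \qed

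\section{Related Works}\label{sec-related}

Li and Gu \cite{LG} introduced the subspace RIP and proved it with failure probability of order $1/n$.
The exponential bound is due to Li, Liu, and Gu \cite{LLG}.
Xu, Li, and Gu \cite{XLG} then separated the geometry from the probability.
They showed that any near-isometry on $\X_1+\X_2$ nearly preserves $D(\X_1,\X_2)$,
and obtained the near-isometry from a covering argument.
We follow them in making such a separation and in restricting $\bm\Phi$ to a subspace containing the pair.
Jiao, Li, and Gu \cite{JLG} used the min--max principle to prove that every principal angle is nearly preserved.

The shortest route that we can assemble from earlier work starts from a proposition of
Alber, Bachmayr, Scheichl, and Yang, proved in the context of model reduction.
Below, $\kappa$ denotes the ratio of the largest to the smallest singular value.

\begin{thm}[{\cite[Proposition~5.7]{ABSY}}]\label{thm-known}
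Let $\mA$ be an isomorphism of Hilbert spaces.
Let $\theta_j$ be the principal angles between two $k$-dimensional subspaces,
and $\psi_j$ those between their images. Then
$$
\kappa(\mA)^{-1}\sin\theta_j\le\sin\psi_j\le\kappa(\mA)\sin\theta_j .
$$
\end{thm}

Its proof rests on the variational characterization of the sines.
To reach \eqref{eq-rip} from it, one must also allow unequal dimensions, express $D$ through the angles,
and bound the extreme singular values of a Gaussian matrix, either by covering or by quoting \cite{DS}.

The present proof simplifies both halves of that route.
On the geometric side, taking norms in the two identities \eqref{eq-forward} and \eqref{eq-backward} gives at once
\begin{equation}\label{eq-kappa}
\kappa(\mA)^{-1}D(\X_1,\X_2)\le D(\mA\X_1,\mA\X_2)\le\kappa(\mA)D(\X_1,\X_2)
\end{equation}
for subspaces of any dimensions.
So if the singular value bound is taken for granted, these two identities, formula \eqref{eq-split},
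and a union bound are the whole proof of \cite[Theorem~1]{LLG}.
On the probabilistic side, the Cauchy--Schwarz step makes the singular value bound unnecessary,
and leaves only a computation for one vector.
The earlier results do say more in other directions: \cite{JLG,ABSY} control each angle,
and \cite{XLG,JLG} treat non-Gaussian matrices, to which \eqref{eq-kappa} applies but Lemma~\ref{lem-vec} does not.

Taken one at a time, our tools are classical.
Formula \eqref{eq-split} and manipulations like \eqref{eq-forward} belong to the perturbation theory
of projectors and pseudo-inverses \cite{Wedin,Stewart}.
The first inequality in Step~2 of Section~\ref{sec-det} is the easy Frobenius case
of an inequality of Bhatia and Davis \cite{BD}.
The distributions in Section~\ref{sec-vec} are those behind Hotelling's $T^2$ statistic \cite[Section~3.2]{Muirhead}.
What we claim is their combination, in particular the reduction to fixed vectors in Lemma~\ref{lem-det}.

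\begin{rem}[Affinity]
The affinity estimates of \cite{LLG} come with the proof.
Let $d_i=\dim\X_i$, $\aff_\X^2=\tr(\mP_1\mP_2)$, and $\aff_\Y^2=\tr(\mQ_1\mQ_2)$.
Then $\|\mM\|_\F^2=d_1-\aff_\X^2$ and $\|\tM\|_\F^2=d_1-\aff_\Y^2$.
On the event used in the proof of Theorem~\ref{thm-rip}, we therefore have
$$
|\aff_\Y^2-\aff_\X^2|\le\varepsilon\,(d_1-\aff_\X^2).
$$
The estimate in \cite[Theorem~3]{LLG} is centered at $\aff_\X^2+\frac{d_2}{n}(d_1-\aff_\X^2)$ instead.
Since $d_2/n\le\varepsilon/24$, this only rescales $\varepsilon$.
\end{rem}

\begin{rem}[The term $d/\varepsilon$ is necessary]
Let $\X_1\perp\X_2$ both have dimension $d\le n$.
Then $\mQ_1$ and $\mQ_2$ are independent, each with mean $(d/n)\mI$.
The relative loss $1-D^2(\Y_1,\Y_2)/D^2(\X_1,\X_2)=\tr(\mQ_1\mQ_2)/d$ lies in $[0,1]$ and has mean $d/n$.
If \eqref{eq-rip} holds with probability at least $1-\varepsilon$, it follows that $n\ge d/(2\varepsilon)$.
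\end{rem}

\section{Conclusion}\label{sec-conclusion}

Up to orthogonal projectors on either side, an injective linear map acts on $(\mI-\mP_2)\mP_1$ by conjugation.
Its effect on the distance between two subspaces can therefore be tested on the rows and columns of this fixed matrix,
and for a Gaussian map each test is a chi-square estimate.
This gives the theorem of Li, Liu, and Gu at full strength, with explicit constants.

\end{document}
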